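\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\title{The real structure of the Dirac operator on $G_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
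\newcommand{\ka}{\kappa}
\newcommand{\vth}{\vartheta}
\newcommand{\ox}{\otimes}
\newcommand{\w}{\mathrm{w}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\flip}{flip}

\begin{document}
\maketitle

\begin{abstract}
We study real structures for the isospectral Dirac operator on the
$q$-deformation of a simply connected semisimple compact Lie group $G$.
For every $G$ there is an equivariant conjugation $J$, with the classical
signs, whose commutant and first-order defects are $O(d^{-2})$ and
$O(d^{-1})$, where $d$ is the distance to the walls of the Weyl chamber.
The overall rate $d^{-1}$ is optimal when $G$ has a simple factor of rank at
least two. For the commutant property alone, the optimal rate is $q^d$.
Without any assumption of equivariance, we prove that a real structure
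modulo compact operators exists if and only if $G=SU(2)$, and that an exact
one never exists.
\end{abstract}

\section{Introduction}

This paper determines how much of a real structure is carried by the
isospectral Dirac operator on the quantum group $G_q$, for any simply
connected semisimple compact Lie group $G$. A real structure \cite{Connes}
for a spectral triple $(\A,\H,D)$ is an antiunitary $J$, obeying sign rules
such as $JD=\pm DJ$, for which the two \emph{defects}
\begin{equation}\label{eq:defects}
[\pi^\circ(b),\pi(a)],\qquad [\pi^\circ(b),[D,\pi(a)]],
\qquad\text{where } \pi^\circ(b):=J\pi(b^*)J^{-1},
\end{equation}
vanish for all $a,b\in\A$. These are the commutant property and the
first-order condition.

D\c{a}browski, Landi, Sitarz, van Suijlekom and V\'arilly \cite{DLSSV}
constructed an equivariant isospectral triple on $SU_q(2)$, together with an
equivariant $J$ whose defects are infinitesimals of every order. The same
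weakened axioms hold on several quantum spheres \cite{DLPS,DAndrea}.
Neshveyev and Tuset \cite{NT1} then obtained an equivariant isospectral triple
on every $G_q$, by conjugating the classical Dirac operator with a Drinfeld
twist. It represents the classical $K$-homology class \cite{NT2}, and in rank
one it is the triple of \cite{DLSSV}; see \cite{Harju}. We know of no earlier
estimate of its defects in higher rank.

One would expect them to be compact again. We show that this is impossible:
if $G\neq SU(2)$, \emph{no} antiunitary commuting with $D^2$, equivariant or
not, has compact defects. For $SU_q(2)$, the same argument shows that no
choice of $J$ makes the defects vanish.

What does extend to all groups is decay away from the walls. The spinor space
is graded by dominant weights $\la$, and the defects are controlled by the
distance $d(\la)$ from $\la+\rho$ to the walls of the Weyl chamber. Only in
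rank one is this comparable to $|\la|$. We construct an equivariant $J$ with
the classical signs and with defects $O(d^{-2})$ and $O(d^{-1})$. If $G$ has a
simple factor of rank at least two, no equivariant real structure has both
defects $o(d^{-1})$. If only the commutant property is asked of an
equivariant conjugation, the best possible rate is exactly $q^{d}$.

\vspace{6pt}

Sections~\ref{sec:prelim} and~\ref{sec:spin} fix notation and express the
defects through intertwiners. Section~\ref{sec:comm} treats the commutant
property by means of the $R$-matrix and Drinfeld's unitary commutor
\cite{Drinfeld}. In Section~\ref{sec:Dirac} we analyse the
Knizhnik--Zamolodchikov (KZ) equation for large highest weights. The use of
this equation to bound $[D,\pi(a)]$ is due to \cite{NT1}. We also use the
fusion and exchange matrices of Etingof and Varchenko and the equation of
\cite{ABRR}, for which see \cite{ES}. The first correction term is the
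Casimir connection, as one expects from \cite{TL}.

The real structure is built in Section~\ref{sec:real}. We claim no novelty for
the idea of transporting the classical charge conjugation through the twist
(compare \cite{NT1}); the new points are the normalization of the twist and
the estimates. Section~\ref{sec:alg} proves the obstruction for arbitrary
$J$, and Theorem~\ref{th:main} collects the results.

\section{Algebraic preliminaries}
\label{sec:prelim}

Let $0<q<1$. Let $G$ have rank $r\geq1$, complexified Lie algebra $\g$, simple
roots $\al_i$ and fundamental weights $\varpi_i$, and put
$\rho=\sum_i\varpi_i$. The invariant form is normalized as in \cite{NT1,NT2},
and $q_i=q^{(\al_i,\al_i)/2}$. For a dominant weight $\la$, let $V_\la$ be the
irreducible module of highest weight $\la$, let $\bar\la$ be the highest
weight of its dual, and set
$$
d=d(\la):=\min_i\,(\la+\rho,\al_i)=d(\bar\la).
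$$
For $\al>0$ choose root vectors $e_\al$ and $f_\al=e_\al^*$ with
$(e_\al,f_\al)=1$. The Cartan element $h_\ka$ acts on the weight $\nu$ by
$(\ka,\nu)$. We write $t\in\g\ox\g$ for the invariant tensor and $C$ for the
Casimir operator, which equals $C(\la)=(\la,\la+2\rho)$ on $V_\la$.

All modules are finite-dimensional and unitary. The letters $V,W,Y$ denote
fixed modules and $X$ a variable one. Implied constants may depend on $G$, $q$
and the fixed modules, but never on $\la$.

\begin{defn}
The Hopf $*$-algebra $\U=U_q\g$ has generators $E_i$, $F_i=E_i^*$ and
$K_i^{\pm1}$, where $K_i$ acts on the weight $\nu$ by $q^{(\nu,\al_i)/2}$, and
$$
[E_i,F_i]=\frac{K_i^2-K_i^{-2}}{q_i-q_i^{-1}},\qquad
\Delta_qE_i=E_i\ox K_i+K_i^{-1}\ox E_i,\qquad \Delta_qK_i=K_i\ox K_i.
$$
Its algebra of matrix coefficients is $\A=\A(G_q)$. Let $\vth$ be the
antilinear automorphism of $\U$ with $\vth(K_i)=K_i^{-1}$, $\vth(E_i)=-F_i$
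and $\vth(F_i)=-E_i$. It reverses the coproduct.
\end{defn}

The universal $R$-matrix \cite{CP,NT1} satisfies
\begin{equation}\label{eq:R}
\R=q^{(\w\ox\w)}\sum_{\mu\geq0}\Theta_\mu,\qquad
\R^*\R=\Delta_q(q^C)(q^{-C}\ox q^{-C}),\qquad (\vth\ox\vth)(\R)=\R_{21}.
\end{equation}
Here $q^{(\w\ox\w)}$ multiplies a tensor of weights $\nu,\nu'$ by
$q^{(\nu,\nu')}$, and $\mu$ runs over the sums of positive roots. We have
$\Theta_0=1$. The first leg of $\Theta_\mu$ consists of monomials of weight
$\mu$ in the $K_iE_i$, and its second leg has weight $-\mu$. The braiding is
$\check\R=\flip\circ\R$.

Put $\hbar=\log q/(\pi i)$, an imaginary number. The KZ equation
\begin{equation}\label{eq:KZ}
G'(x)=\hbar\Bigl(\frac{t_{12}}{x}+\frac{t_{23}}{x-1}\Bigr)G(x),\qquad 0<x<1,
\end{equation}
has unitary solutions $G_0\sim x^{\hbar t_{12}}$ at $0$ and
$G_1\sim(1-x)^{\hbar t_{23}}$ at $1$. The Drinfeld associator
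$\Phi=\Phi_\hbar$ is defined by $G_0=G_1\Phi$, and $\Phi_{321}=\Phi^{-1}$. We
use the following form of the Drinfeld--Kazhdan--Lusztig theorem.

\begin{thm}[{\cite[Theorem~1.1]{NT1}, \cite[\S2]{NT2}}]\label{th:twist}
There are a $*$-isomorphism $\varphi\:\colon W^*(G_q)\to W^*(G)$ preserving
highest weights and a counital unitary $\F\in W^*(G\times G)$ such that,
suppressing $\varphi$,
$$
\Delta_q=\F\Delta(\cdot)\F^*,\quad \R=\F_{21}q^t\F^*,\quad
(\id\ox\Delta)(\F^*)(1\ox\F^*)(\F\ox1)(\Delta\ox\id)(\F)=\Phi .
$$
\end{thm}

Thus every $\U$-module is also a $\g$-module. We choose $\varphi$ so that
$\vth$ becomes the antilinear automorphism fixing the elements of $G$. This is
clearly possible on each pair of blocks $\la\neq\bar\la$. If $\la=\bar\la$,
then $\vth$ is implemented on $V_\la$ by an antiunitary of square $\pm1$. The
sign is the classical one, because the modules depend continuously on $q$
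\cite[Lemma~1.1]{NT2}, and antiunitaries with the same square $\pm1$ are
unitarily conjugate. The spectral triple below does not depend on $\varphi$
and $\F$, up to unitary equivalence \cite{NT1,NT2}.

\section{The spin representation}
\label{sec:spin}

Let $S$ be an irreducible Clifford module of $\g$, with
$\gamma(x)^2=(x,x)$; we abbreviate $\gamma(h_\ka)$ to $\gamma(\ka)$. Under the
spin representation of $\g$, the module $S$ is a multiple of $V_\rho$
\cite{Kostant}. The algebra $\A$ acts on $\H=L^2(G_q)\ox S$ by left
multiplication $\pi$. Let $\Pi_\la$ be the projection onto the Peter--Weyl
block $V_\la^*\ox V_\la\ox S$. There are two commuting $*$-representations of
$\U$ on $\H$: one on the legs $V_\la^*$, and one on $V_\la\ox S$ through
$\Delta_q$.

For $x^*\in X^*$ and $x\in X$, let $[x^*|x]\in\A$ be the corresponding matrix
coefficient. This extends linearly to $[x^*|z]\in\A\ox S$ for $z\in X\ox S$,
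and
$$
\pi([v^*|v])\,[x^*|z]=[v^*\ox x^*\,|\,v\ox z].
$$
A \emph{family} $T=(T_X)$ will always mean a family of intertwiners which is
natural in $X$. We write $\|T\|_\la$ for its norm at $X=V_\la$, and put
$$
(\nabla_VT)_X:=T_{V\ox X}-1_V\ox T_X .
$$
A family on $X\ox S$ defines an operator $[x^*|z]\mapsto[x^*|T_Xz]$, also
called $T$.

\begin{defn}
The classical Dirac operator is given by $\D=Q+1\ox\gamma_3$. Here
$Q=(\id\ox\gamma)(t)$, and $\gamma_3$ is the invariant cubic term coming from
the Levi-Civita connection. (Our $\gamma$ is minus that of \cite{NT1}.) The
\emph{Dirac operator on $G_q$} is the operator $D$ of the family
$D_X=\F_{X,S}\,\D\,\F_{X,S}^*$. We put $N:=\nabla_VD$.
\end{defn}

By \cite[\S2]{NT1}, on the part of $\Pi_\la\H$ coming from
$V_{\la+\nu}\subset V_\la\ox S$, with $\nu$ a weight of $S$,
\begin{equation}\label{eq:Dsq}
D^2=E(\la,\nu):=|\la+\rho+\tfrac12\nu|^2+\tfrac14(|\nu|^2-|\rho|^2).
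\end{equation}

\begin{lem}\label{lm:norm}
Let $V,W$ be irreducible and let
$T_X\colon V\ox X\ox S\ox W\to V\ox X\ox W\ox S$ be a family. For
$a=[v^*|v]$ and $b=[w^*|w]$, put
$$
T(a,b)\,[x^*|z]:=[v^*\ox x^*\ox w^*\,|\,T_X(v\ox z\ox w)].
$$
As the vectors run over fixed bases, $\max\|T(a,b)\Pi_\la\|$ is bounded above
and below by positive multiples of $\|T\|_\la$.
\end{lem}

\begin{proof}
Let $T^{kl}_{vw}\in\End(X\ox S)$ be the matrix entries of $T_X$ in the legs $V$
and $W$. They act on $\Pi_\la\H$ with the same norm as on $V_\la\ox S$. If
$m(b)$ denotes right multiplication by $b$, which is bounded, then
$$
T(a,b)=\sum_{k,l}\pi([v^*|v_k])\,m([w^*|w_l])\,T^{kl}_{vw}.
$$
The matrices $(\pi([v_i^*|v_k]))$ and $(m([w_j^*|w_l]))$ have bounded inverses,
given by the antipode and its inverse. Both inequalities follow.
\end{proof}

\begin{defn}
An \emph{equivariant conjugation} is an antiunitary $J$ on $\H$ which
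implements $\vth$ in both representations of $\U$, as in \cite[\S6]{DLSSV}.
We say that a defect \eqref{eq:defects} is $O(\epsilon(\la))$ if its
restriction to $\Pi_\la\H$ has norm $O(\epsilon(\la))$ for each $a,b\in\A$.
The notation $o(\epsilon(\la))$ is used likewise, for $d(\la)\to\infty$.
\end{defn}

Let $j$ be the classical charge conjugation on $S$. It commutes with $G$, so it
implements $\vth$. The modular conjugation $J_\psi$ of the Haar state
implements $\vth$ in both regular representations. Put
$J_0:=\flip\circ(J_\psi\ox j)\colon\H\to S\ox L^2(G_q)$.

\begin{lem}\label{lm:conj}
The equivariant conjugations are the operators $J=c^{-1}J_0$, where
$c_X\colon X\ox S\to S\ox X$ is a unitary family. Put
\begin{equation}\label{eq:beta}
\beta_X:=c_{X\ox W}^{-1}(c_X\ox1_W)\colon X\ox S\ox W\to X\ox W\ox S .
\end{equation}
For matrix coefficients $a$ of $V$ and $b$ of $W$, the two defects are
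$T(a,b')$, where respectively
\begin{equation}\label{eq:families}
T=\nabla_V\beta,\qquad
T_X=\beta_{V\ox X}(N_X\ox1)-N_{X\ox W}(1\ox\beta_X),
\end{equation}
and $b\mapsto b'$ is a linear bijection of the space of matrix coefficients
of $W$.
\end{lem}

\begin{proof}
Since $\vth$ reverses the coproduct, $J$ is equivariant exactly when the
unitary $J_0J^{-1}$ intertwines both actions of $\U$. By Schur's lemma it is
then given by a family $c$. Next, $J_\psi\pi(b^*)J_\psi$ is right
multiplication by the image $b'$ of $b$ under an analytic modular
automorphism, and this automorphism preserves each space of matrix
coefficients. So for $b'=[w^*|w]$,
$$
\pi^\circ(b)[x^*|z]=[x^*\ox w^*\,|\,\beta_X(z\ox w)].
$$
Also $[D,\pi(a)][x^*|z]=[v^*\ox x^*\,|\,N_X(v\ox z)]$. Composing these formulas
gives \eqref{eq:families}.
\end{proof}

\section{The commutant property}
\label{sec:comm}

In this section weights refer to $\U$. We take $X=V_{\bar\la}$, which has a
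unit lowest weight vector $\eta$ of weight $-\la$. Asymptotics like the
following were conjectured in \cite{BGN}, and verified there for certain
weights of $SU(N)$.

\begin{lem}\label{lm:lowest}
On the space of weight $-\la+\nu$ in $X\ox Y$, the projection $p_0$ onto
$\eta\ox Y(\nu)$ and the projection $p_1$ onto the lowest weight vectors differ
by $O(q^d)$.
\end{lem}

\begin{proof}
We may assume that $Y$ is irreducible and $d$ is large. Then $p_0$ and $p_1$
both have rank $\dim Y(\nu)$, so it suffices to estimate $p_1(1-p_0)$.

On vectors of $X$ whose weight is at bounded distance from $-\la$, both $K_i$
and $E_i$ are $O(q^{-(\la,\al_i)/2})$, by the representation theory of
$U_{q_i}\mathfrak{sl}_2$. Hence $\Theta_\mu=O(q^{-(\la,\mu)})$ there. By
\eqref{eq:R}, the norm of $\R$ on $X(-\la+\mu')\ox Y(\nu-\mu')$ is therefore
$O(q^{-(\la,\nu)+(\la,\mu')})$. It follows that
$\R(1-p_0)=O(q^{-(\la,\nu)+d})$.

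On the other hand, $p_1$ commutes with $\R^*\R$. On the range of $p_1$, this
operator is the scalar $q^{C(\la-\nu)-C(\la)+O(1)}=q^{-2(\la,\nu)+O(1)}$. Thus
$\|p_1z\|=O(q^{(\la,\nu)})\|\R z\|$, and the claim follows.
\end{proof}

For an intertwiner $T\colon X\ox Y\to X\ox Y'$, define its \emph{symbol}
$\sigma(T)\colon Y\to Y'$ as the compression of $T$ to $\eta\ox Y$ and
$\eta\ox Y'$. An intertwiner preserves lowest weight vectors and attains its
norm on them. So Lemma~\ref{lm:lowest} shows that $\sigma$ is multiplicative
and isometric up to relative errors $O(q^d)$.

Let $p_\nu^{X,Y}$ project onto the isotypic component of $X\ox Y$ whose lowest
weight is that of $X$ plus $\nu$, and extend this to a family. Up to $O(q^d)$,
its symbol is the projection onto $Y(\nu)$. Similarly, the symbol of
$$
p_{\nu\om}:=(p_\nu^{X,Y}\ox1)\,p_\om^{X\ox Y,W}
=(p_\nu^{X,Y}\ox1)\,p_{\nu+\om}^{X,Y\ox W}
$$
is the projection onto $Y(\nu)\ox W(\om)$, up to $O(q^d)$. Let $p'_{\om\nu}$ be
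the analogous projection on $X\ox W\ox Y$.

\begin{prop}\label{pr:blocks}
Let $\beta^0$ be defined by \eqref{eq:beta}, with $Y$ in place of $S$, from the
unitary commutor $c^0_X=\check\R_{X,Y}|\R_{X,Y}|^{-1}$. Put
$\tau=\check\R_{W,Y}^{-1}$. Then
\begin{equation}\label{eq:blocks}
\beta^0=\sum_{\nu,\om}q^{(\nu,\om)}\,p'_{\om\nu}(1\ox\tau)\,p_{\nu\om}+O(q^d),
\qquad
p_\om^{Y\ox X,W}-1\ox p_\om^{X,W}=O(q^d).
\end{equation}
For every unitary family $c_X\colon X\ox Y\to Y\ox X$, the associated $\beta$
intertwines $p_\om^{X\ox Y,W}$ with $p_\om^{X,W}\ox1$ up to $O(q^d)$.
\end{prop}

\begin{proof}
We may take $Y$ irreducible. The hexagon identity gives
$\beta^0=|\R_{X\ox W,Y}|\,(1\ox\tau)\,|\R_{X,Y}|^{-1}$. Let
$\om'+\nu'=\nu+\om$; all other blocks vanish. By \eqref{eq:R} and the unitarity
of $\beta^0$,
$$
p'_{\om'\nu'}\,\beta^0\,p_{\nu\om}
=s\,p'_{\om'\nu'}(1\ox\tau)\,p_{\nu\om}
=s^{-1}p'_{\om'\nu'}(1\ox(\tau^*)^{-1})\,p_{\nu\om},
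$$
where
$\log_qs=(\la+\rho,\om'-\om)+\tfrac12(|\nu+\om|^2-|\om'|^2-|\nu|^2)$. For
$\om'=\om$ we get $s=q^{(\nu,\om)}$.

Suppose that $\om'\neq\om$ and $(\la,\om'-\om)\geq0$, so that $s=O(1)$. If the
block of $\tau$ from $W(\om)$ to $W(\om')$ is zero, passing to symbols shows
that the middle expression is $O(q^d)$. Otherwise $\om'-\om$ is a sum of
positive roots, by \eqref{eq:R}, and then $s=O(q^d)$. If $(\la,\om'-\om)\leq0$,
the same argument applies to the last expression, since $(\tau^*)^{-1}$ can
only lower the weight in $W$. This proves the first formula.

For any $c$, naturality gives
$$
c_{X\ox W}\bigl(\beta\,p_\om^{X\ox Y,W}-(p_\om^{X,W}\ox1)\beta\bigr)
=\bigl(p_\om^{Y\ox X,W}-1\ox p_\om^{X,W}\bigr)(c_X\ox1).
$$
Taking $c=c^0$ proves the second formula, and this in turn gives the last
statement.
\end{proof}

\begin{thm}\label{th:comm}
The conjugation $(c^0)^{-1}J_0$ has commutant defect $O(q^d)$. Conversely,
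there are $\epsilon_0,d_0>0$ such that every equivariant conjugation satisfies
$$
\max_{a,b}\|[\pi^\circ(b),\pi(a)]\,\Pi_\la\|\geq\epsilon_0\,q^{d(\la)}
\qquad\text{whenever } d(\la)\geq d_0,
$$
where $a,b$ run over a basis of matrix coefficients of $V_\rho$. In particular,
if $r\geq2$, no equivariant conjugation has compact commutant defects.
\end{thm}

\begin{proof}
By \eqref{eq:blocks}, up to $O(q^d)$ the family $\beta^0$ is a sum of products
of bounded families $T$ with $\nabla_VT=O(q^d)$. Since $\nabla_V$ obeys a
Leibniz rule, $\nabla_V\beta^0=O(q^d)$. Now apply Lemmas~\ref{lm:norm}
and~\ref{lm:conj}.

For the converse take $V=W=V_\rho$, and let $\sigma=\sigma(\beta_X)$. Up to
$O(q^d)$, the operator $\sigma$ is unitary and, by
Proposition~\ref{pr:blocks}, preserves the weight in $W$. Let
$\sigma_\rho\in\End S$ be its block on the line $W(\rho)$. The corresponding
block of $\sigma F_i-F_i\sigma$ is
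$q_i^{1/2}\sigma_\rho F_i-q_i^{-1/2}F_i\sigma_\rho+O(q^d)$. Therefore
\begin{equation}\label{eq:sigmaF}
\|\sigma F_i-F_i\sigma\|\geq(q_i^{-1/2}-q_i^{1/2})\,\|F_i|_S\|-O(q^d),
\end{equation}
which is bounded away from zero for large $d$.

Let $m=(\la,\al_i^\vee)\geq1$, let $[m]=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$, and
consider the unit vector $\eta'=[m]^{-1/2}E_i\eta$. Pair the identity
$F_i\beta_X(\eta\ox y)=q_i^{m/2}\beta_X(\eta\ox F_iy)$ with $\eta\ox y'$. This
gives
\begin{equation}\label{eq:exact}
\langle\eta'\ox K_iy',\beta_X(\eta\ox y)\rangle
=q_i^{m/2}[m]^{-1/2}\langle y',(\sigma F_i-F_i\sigma)y\rangle .
\end{equation}
Let $\eta_0$ be a unit lowest weight vector of $V$. The vector
$$
\zeta=\eta_0\ox\eta'-q_i^{(m+1)/2}[m]^{1/2}\,E_i\eta_0\ox\eta
$$
has bounded norm. It is orthogonal to $E_i(\eta_0\ox\eta)$, and hence to the
submodule generated by $\eta_0\ox\eta$. By naturality of $\beta$,
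$$
\langle\zeta\ox K_iy',(\nabla_V\beta)(\eta_0\ox\eta\ox y)\rangle
=-\langle\eta'\ox K_iy',\beta_X(\eta\ox y)\rangle .
$$
By \eqref{eq:sigmaF} and \eqref{eq:exact}, the norm of $\nabla_V\beta$ is at
least a constant times $q_i^m=q^{(\la,\al_i)}$. Choosing $i$ to minimize
$(\la+\rho,\al_i)$ gives the lower bound.

If $r\geq2$, there are infinitely many $\la$ with the same value
$d(\la)\geq d_0$, so one of the finitely many defects is not compact.
\end{proof}

\begin{rem}
This theorem does not involve $D$, so its obstruction applies to every Dirac
operator on $\H$. For $SU_q(2)$ we have $d=2j+1$ in the notation of
\cite{DLSSV}, and the optimal size of the commutant defect is that of their
operator $L_q^2$.
\end{rem}

\section{The equivariant Dirac operator}
\label{sec:Dirac}

In this section and the next, weights refer to $\g$. The twist identifies each
bracketed tensor product of $\U$-modules with the ordinary tensor product. It
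turns $D$ into $\D$, and a change of bracketing into $\Phi$.

\begin{lem}\label{lm:integral}
On $(V\ox X)\ox S$ we have $N_X=\int_0^1G_0(x)^{-1}Q_{13}\,G_0(x)\,dx$.
\end{lem}

\begin{proof}
The term $\gamma_3$ commutes with $\Phi$, so
$N_X=Q_{13}+Q_{23}-\Phi^{-1}Q_{23}\Phi$. By invariance,
$[Q_{13}+Q_{23},t_{12}]=0$ and $[Q_{13},t_{12}+t_{23}]=0$. Also
$[Q_{23},t_{23}]=0$, because $C$ is scalar on $S$. Hence
$T(x)=Q_{23}+(1-x)Q_{13}$ commutes with the coefficient of \eqref{eq:KZ}, and
$(G_0^{-1}TG_0)'=-G_0^{-1}Q_{13}G_0$. The limits of $G_0^{-1}TG_0$ at $0$ and
$1$ are $Q_{13}+Q_{23}$ and $\Phi^{-1}Q_{23}\Phi$.
\end{proof}

\subsection{Limits along the faces of the chamber}

Fix a proper subset $I\subset\{1,\dots,r\}$. Let $\fl$ be its Levi subalgebra,
with centre $\fz$, invariant tensor $t_\fl$ and half-sum of positive roots
$\rho_I$. Let $\fu$ be spanned by the $e_\al$ not in $\fl$, and put
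$\Omega=\sum_{\fu}f_\al e_\al$. Write $\la=\la'+\la''$, where $\la'$ and $\la''$
are combinations of the $\varpi_i$ with $i\in I$ and $i\notin I$ respectively.
We keep $\la'$ fixed, allow constants to depend on it, and let
$$
\delta:=\min_{i\notin I}\,(\la'',\al_i)\to\infty .
$$
The space $X^0=V_\la^\fu$ of $\fu$-invariants is a fixed $\fl$-module twisted
by the character $\la''$.

\begin{lem}\label{lm:ev}
For large $\delta$, orthogonal projection gives a bijection
$\ev\colon(V_\la\ox Y)^\fu\to X^0\ox Y$, and $\|\ev^{-1}\|\to1$. For an
intertwiner $T$ of $V_\la\ox Y$, put $\wh T=\ev T\ev^{-1}$. Then
$\|\wh T\|=(1+o(1))\|T\|$. If $T=(\id\ox\psi)(t)$ for an equivariant map
$\psi\colon\g\to\End Y$, then
\begin{equation}\label{eq:hat}
\wh T=(\id\ox\psi)(t_\fl)-\sum_\fu1\ox\psi(f_\al)e_\al .
\end{equation}
\end{lem}

\begin{proof}
The kernel of $\Omega$ is the space of $\fu$-invariants. On an
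$\fl$-component of highest weight $\ka$ in $V_\mu$, the operator $\Omega$ equals
$(C(\mu)-C(\ka))/2$. The vectors considered here have $\fz$-weights at bounded
distance from that of $\la$. So $\mu-\la$ and $\mu-\ka$ range over finite sets
independent of $\la''$, and the nonzero eigenvalues of $\Omega$ that occur, on
$V_\la$ or on $V_\la\ox Y$, are at least $\delta-O(1)$.

For a unit vector $z\in(V_\la\ox Y)^\fu$, the vector
$(e_\al\ox1)z=-(1\ox e_\al)z$ is bounded. Thus $z$ is within $O(\delta^{-1/2})$
of $X^0\ox Y$. For a unit vector $z\in X^0\ox Y$, the vector
$\Delta(e_\al)z=(1\ox e_\al)z$ is bounded. Thus $z$ is within
$O(\delta^{-1/2})$ of $(V_\la\ox Y)^\fu$. This proves the claims on $\ev$.

The norm of $T$ is attained on highest weight vectors, which are
$\fu$-invariant. Formula \eqref{eq:hat} follows from
$(e_\al\ox1)z=-(1\ox e_\al)z$ and $f_\al V_\la\perp X^0$.
\end{proof}

Apply this to $V\ox V_\la\ox Y$, using superscripts to indicate legs. Then
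$\wh t_{12}=A-s_-$ and $\wh t_{23}=B-s_+$, where
$$
A=(t_\fl)_{12}-\Omega^V,\quad B=(t_\fl)_{23}-\Omega^Y,\quad
s_\pm=\sum_\fu s_\pm^\al,\quad
s_-^\al=f_\al^Ve_\al^Y,\quad s_+^\al=e_\al^Vf_\al^Y .
$$
Say that an operator has \emph{shift} $\mu$ if it changes the $\fz$-weights of
$V$ and $Y$ by $\mu$ and $-\mu$. With $h=h_{\la''}$, the operators $A-h^V$ and
$B-h^Y$ are selfadjoint, have shift zero, and do not depend on $\la''$.

Let $G_\fl\sim x^{\hbar A}$ solve \eqref{eq:KZ} with $A,B$ in place of
$t_{12},t_{23}$. Then $G_\fl=x^{\hbar h^V}(1-x)^{\hbar h^Y}G_*$, where $G_*$ is
unitary and independent of $\la''$. If $Z$ has shift $\mu$ and
$(\la'',\mu)\neq0$, then
\begin{equation}\label{eq:osc}
\int_0^1G_\fl^{-1}ZG_\fl\,dx
=\int_0^1\Bigl(\frac x{1-x}\Bigr)^{-\hbar(\la'',\mu)}G_*^{-1}ZG_*\,dx
=O\Bigl(\frac{\|Z\|}{|(\la'',\mu)|}\Bigr).
\end{equation}
This follows by integration by parts, since $x(1-x)G_*^{-1}ZG_*$ vanishes at
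both ends and has derivative $O(\|Z\|)$.

\begin{lem}\label{lm:approx}
We have $\wh G_0(x)=G_\fl(x)+O(\delta^{-1})$, uniformly in $x$.
\end{lem}

\begin{proof}
We seek $M_\pm=1+n_\pm$ with $\wh t_{12}M_-=M_-A$ and $\wh t_{23}M_+=M_+B$,
where the shifts in $n_\pm$ are nonempty sums of roots of $\fu$, taken with the
sign $\pm$. The equation for $n_-$ is $[A,n_-]-s_-n_-=s_-$. Its left side is
$[h^V,n_-]$ plus a bounded linear map of $n_-$, and the eigenvalues of
$[h^V,\cdot\,]$ on the admissible $n_-$ are at most $-\delta$. The case of $n_+$
is symmetric. For large $\delta$ there are thus unique solutions, and
\begin{equation}\label{eq:npm}
n_\pm=-\sum_\fu\frac{s_\pm^\al}{(\la'',\al)}+O(\delta^{-2}).
\end{equation}
Put $M(x)=(1-x)M_-+xM_+$ and $n=n_+-n_-$. The equations for $M_\pm$ give
$$
(MG_\fl)'-\hbar\Bigl(\frac{\wh t_{12}}x+\frac{\wh t_{23}}{x-1}\Bigr)MG_\fl
=LG_\fl,\qquad L:=n+\hbar[n,A+B]+\hbar(s_++s_-)n .
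$$
Here $L=O(\delta^{-1})$, because $n$ commutes with $h^V+h^Y$. As $x\to0$, the
product $\wh G_0^{-1}MG_\fl$ tends to $M_-$. Hence
\begin{equation}\label{eq:Duhamel}
\wh G_0(x)^{-1}M(x)G_\fl(x)=M_-+\int_0^x\wh G_0^{-1}LG_\fl .
\end{equation}
Since $\wh G_0^{\pm1}$ is uniformly bounded by Lemma~\ref{lm:ev}, the claim
follows.
\end{proof}

Let $Q^\fl=(\id\ox\gamma)(t_\fl)$ on $V\ox S$. The terms of $Q_{13}-Q^\fl$ have
shifts $\pm\al$, with $\al$ a root of $\fu$. So Lemmas~\ref{lm:integral}
and~\ref{lm:approx} and \eqref{eq:osc} give
\begin{equation}\label{eq:Nlimit}
\wh N=\int_0^1G_\fl^{-1}Q^\fl G_\fl\,dx+O(\delta^{-1}).
\end{equation}

\begin{prop}\label{pr:faces}
Let $V=V_\rho$. For $I\subseteq\{1,\dots,r\}$ put
$m_I=\max_w|w\rho+2\rho_I|$, where $w$ runs over the Weyl group. Then $m_I$
increases strictly with $I$. For proper $I$,
$$
\limsup_{\delta\to\infty}\|N\|_\la\leq m_I,\qquad\text{and}\qquad
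\lim_{\delta\to\infty}\|N\|_\la=m_I\quad\text{if }\la'=0 .
$$
Moreover, $\|N\|_0=m_{\{1,\dots,r\}}$.
\end{prop}

\begin{proof}
We first show that $\|Q^\fl\|=m_I$ on $V\ox S'$, for any nonzero Clifford
module $S'$ of $\fl$. Let $\fl$ act on $S'$ by its own spin representation,
which is isotypic of highest weight $\rho_I$ \cite{Kostant}. The Clifford
relations give $(Q^\fl)^2=C_\fl\ox1-2t_\fl$, where $C_\fl$ is the Casimir
operator of $\fl$. Consider an $\fl$-component of $V$ of highest weight $\ka$,
and a component of highest weight $\ka+\nu$ in its product with $S'$. There
$$
(Q^\fl)^2=|\ka+2\rho_I|^2-2(\ka,\nu+\rho_I)-|\nu+\rho_I|^2\leq|\ka+2\rho_I|^2 .
$$
By convexity, the maximum of the right side over the weights of $V$ is attained
at some $\ka=w\rho$. This weight is $\fl$-dominant, since otherwise a simple
reflection would increase the value. It is extremal and regular, so it is an
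$\fl$-highest weight and $\ka-\rho_I$ is $\fl$-dominant. The component with
$\nu=-\rho_I$ therefore occurs, and $\|Q^\fl\|=m_I$.

The upper bound now follows from \eqref{eq:Nlimit}. Suppose that $\la'=0$. Then
$X^0$ is a line and $A$ commutes with $Q^\fl$. The top $\fz$-weight space
$S^\fu$ is stable under $\gamma(\fl)$, and $B$ is scalar on it. So the integral
in \eqref{eq:Nlimit} equals $Q^\fl$ on $V\ox S^\fu$, which gives the limit. For
$\la=0$ we simply have $N=Q$.

Finally, summing over the positive roots of $\fl$,
$$
m_I^2=|\rho|^2+4|\rho_I|^2+2\max_w\sum_\al|(w\rho,\al)| .
$$
The last term increases strictly with $I$. Also $|\rho_{I'}|\leq|\rho_I|$ for
$I'\subset I$, since $\rho_{I'}$ is an orthogonal projection of $\rho_I$.
\end{proof}

\subsection{Exchange matrices}

Now let $I=\emptyset$, so that $\delta=d+O(1)$, and let $d$ be large. By
Lemma~\ref{lm:ev}, vectors $y\in Y(\nu)$ parametrize the intertwiners
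$V_{\la+\nu}\to V_\la\ox Y$. Suppose that modules $Y_1,\dots,Y_k$ are attached
to $V_\la$ one after another, each on the left or on the right. Composing these
intertwiners identifies the highest weight vectors of the product with
$Y_1\ox\dots\ox Y_k$. We call these the \emph{coordinates in the order}
$(Y_1,\dots,Y_k)$. They distort norms by bounded factors.

A family acting at one step has the matrix $\wh T(\la+\ka)$, where $\ka$ is the
total weight of the earlier legs. We write $\w_V$ for the weight in the leg
$V$, so that $\wh T(\la+\w_V)$ means $\wh T(\la+\ka)$ on $V(\ka)$.

Let $R_{VY}(\la)$ be the matrix of $\Phi$ on $V\ox V_\la\ox Y$, from the order
$(V,Y)$ to the order $(Y,V)$. From now on, $\wh N(\la)$ denotes the matrix of
$N$ in the order $(S,V)$. Put
$$
\Omega_\ka(\la):=\sum_{\al>0}\frac{(\ka,\al)}{(\la,\al)}\,f_\al e_\al .
$$
This is linear in $\ka$. On a fixed module it is $O(d^{-1})$, and a bounded
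change of $\la$ alters it by $O(d^{-2})$.

\begin{prop}\label{pr:exchange}
We have
$$
R_{VY}(\la)=1-\hbar\bigl(\Omega^Y_{\w_V}(\la)-\Omega^V_{\w_Y}(\la)\bigr)+O(d^{-2}),
\qquad \wh N(\la)=\gamma(\w_V)+O(d^{-1}).
$$
The first formula also holds for $\Phi_{-\hbar}$, with $-\hbar$ in place of
$\hbar$.
\end{prop}

\begin{proof}
The passage from coordinates in the order $(V,Y)$ to the coordinate $\ev$ is
the identity plus terms which lower the weight in $V$. In the former
coordinates, $t_{12}$ acts by $A$, by \eqref{eq:hat}. So this passage is $M_-$,
by uniqueness. For the order $(Y,V)$ it is $M_+$. Thus
$R_{VY}=M_+^{-1}\wh\Phi M_-$.

Now $A$ and $B$ commute, and $G_\fl=x^{\hbar A}(1-x)^{\hbar B}$. Letting $x\to1$
in \eqref{eq:Duhamel} gives
$$
R_{VY}^{-1}=1+\int_0^1G_\fl^{-1}LG_\fl\,dx+O(d^{-2}).
$$
Insert \eqref{eq:npm} into $L$. By \eqref{eq:osc}, the terms whose shift is plus
or minus a sum of positive roots contribute $O(d^{-2})$. The remaining terms
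are
$$
\hbar\Bigl(\frac{s_+^\al s_-^{\al'}}{(\la,\al')}
-\frac{s_-^{\al'}s_+^\al}{(\la,\al)}\Bigr),\qquad \al,\al'>0,
$$
and have shift $\al-\al'$. If $\al-\al'$ is a root, they contribute $O(d^{-2})$
again. If it is neither a root nor zero, then $s_+^\al$ and $s_-^{\al'}$
commute. The term then has the factor
$(\la,\al-\al')/\bigl((\la,\al)(\la,\al')\bigr)$, so \eqref{eq:osc} still gives
$O(d^{-2})$. For $\al=\al'$ we have
$$
[s_+^\al,s_-^\al]=h_\al^V(f_\al e_\al)^Y-(f_\al e_\al)^Vh_\al^Y,
$$
which commutes with $G_\fl$. This proves the first formula. Only the fact that
$\hbar$ is imaginary and nonzero was used.

In \eqref{eq:Nlimit}, the operator $Q^\fl=\gamma(\w_V)$ commutes with $G_\fl$,
because $B$ is scalar on each weight space of $S$. Since $M_\pm$ and $\wh\Phi$
are $1+O(d^{-1})$, the second formula follows.
\end{proof}

\section{The real structure}
\label{sec:real}

Complex conjugation changes the sign of $\hbar$, so the twist need not be real.
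The discrepancy is measured by
$$
\E:=\F^*\F',\qquad\text{where }\F':=(\vth\ox\vth)(\F_{21}).
$$
Applying $\vth$ to Theorem~\ref{th:twist} shows that $\F'$ satisfies the same
identities as $\F$, with $\Phi_{-\hbar}$ in place of $\Phi_\hbar$. Hence $\E$ is
$\g$-invariant, $\E_{21}=\E$, and
\begin{equation}\label{eq:E}
\Phi_\hbar\,\E_{V,X}\,\E_{V\ox X,Y}=\E_{X,Y}\,\E_{V,X\ox Y}\,\Phi_{-\hbar}.
\end{equation}

\begin{lem}\label{lm:E}
Without changing $D$, the twist can be chosen so that $\E=1$ on every component
$V_{\la+\mu}\subset V_\la\ox V_\mu$. The matrix $\wh\E(\la)$ of
$\E_{V_\la,S}$ then satisfies, for each fixed weight $\ka$,
\begin{equation}\label{eq:Eshift}
\wh\E(\la+\ka)=(1+\hbar\Omega_\ka(\la))\,\wh\E(\la)\,(1+\hbar\Omega_\ka(\la))
+O(d^{-2}).
\end{equation}
\end{lem}

\begin{proof}
Let $e(\la,\mu)$ be the scalar by which $\E$ acts on that component. The
associators are trivial on top components, so \eqref{eq:E} makes $e$ a
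symmetric $2$-cocycle on the free commutative monoid of dominant weights. Thus
$e(\la,\mu)=y(\la)y(\mu)/y(\la+\mu)$ for a unique unimodular $y$ with
$y(\varpi_i)=1$. From $(\vth\ox\vth)(\E_{21})=\E^*$ we get $y(\bar\la)=y(\la)$.

Choose a central unitary $z$ with $z^2=y$, $z(0)=1$ and $z(\bar\la)=z(\la)$.
Replace $\F$ by $\F(z\ox z)\Delta(z)^*$. This preserves
Theorem~\ref{th:twist} and $D$, and it multiplies $e$ by $e^{-1}$.

In coordinates, \eqref{eq:E} reads
$$
R^{\hbar}_{VS}(\la)\,\wh\E^V(\la)\,\wh\E^S(\la+\w_V)
=\wh\E^S(\la)\,\wh\E^V(\la+\w_S)\,R^{-\hbar}_{VS}(\la).
$$
Take $V=V_\ka$ and compress to its highest weight line. There $\wh\E^V=1$ and
$\Omega^V_{\w_S}=0$, so Proposition~\ref{pr:exchange} gives \eqref{eq:Eshift}
for dominant $\ka$. Every weight is a difference of dominant ones.
\end{proof}

\begin{defn}\label{df:J}
With this choice of twist, let $J:=\F\,(J_\psi\ox j)\,\F^*$, where $\F$ acts on
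$\H$ through the operators $\F_{X,S}$.
\end{defn}

\begin{thm}\label{th:real}
The conjugation $J$ is equivariant. It has the same square as the classical
charge conjugation of $G$, and the same commutation signs with $D$ and, in even
dimensions, with the grading. Its commutant defect is $O(d^{-2})$ and its
first-order defect is $O(d^{-1})$.
\end{thm}

\begin{proof}
Conjugation by $\F^*$ turns $D$ into $\D$ and $\Delta_q$ into $\Delta$, and it
fixes the grading. Also $J_\psi$ is an involution commuting with the real Lie
algebra of $G$, just like complex conjugation. So equivariance and the sign
rules are the classical ones.

Moving $\F^*$ through $J_\psi\ox j$ shows that $J=c^{-1}J_0$ with
$c_X=\F'_{S,X}\circ\flip\circ\F_{X,S}^*$. After untwisting, this is
$\flip\circ\E_{X,S}$. The matrix of $\beta$, from the order $(S,W)$ to the order
$(W,S)$, is therefore
\begin{equation}\label{eq:betahat}
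\wh\beta(\la)=\wh\E(\la+\w_W)^{-1}R_{SW}(\la)\,\wh\E(\la)
=1-\hbar\bigl(\Omega^S_{\w_W}+\Omega^W_{\w_S}\bigr)+O(d^{-2}).
\end{equation}
Here we used \eqref{eq:Eshift}, Proposition~\ref{pr:exchange}, and the fact that
$\wh\E$ preserves the weights of $S$.

Use the order $(S,V,W)$ on $V\ox X\ox S\ox W$ and the order $(W,S,V)$ on
$V\ox X\ox W\ox S$. Then $\beta_{V\ox X}$ and $1\ox\beta_X$ have the matrices
$$
Z_1=R_{VS}(\la+\w_W)\,R_{VW}(\la)\,\wh\beta(\la+\w_V)\,R_{VS}(\la)^{-1},
\qquad Z_2=\wh\beta(\la)\,R_{VW}(\la+\w_S).
$$
The two families \eqref{eq:families} have the matrices
\begin{equation}\label{eq:Z}
Z_1-Z_2,\qquad Z_1\wh N(\la)-\wh N(\la+\w_W)Z_2 .
\end{equation}
Each factor of $Z_1$ and $Z_2$ is $1+O(d^{-1})$, and a bounded change of its
argument alters it by $O(d^{-2})$. The first-order terms cancel, so
$Z_1-Z_2=O(d^{-2})$. The second matrix in \eqref{eq:Z} is $O(d^{-1})$ by
Proposition~\ref{pr:exchange}. Lemma~\ref{lm:norm} completes the proof.
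\end{proof}

\begin{rem}\label{rem:ideal}
Consider the bounded operators on $\H$ which change $\la$ by a bounded amount.
Among them, those $T$ with $\|T\Pi_\la\|\to0$ as $d(\la)\to\infty$ form an
ideal, and it contains both defects. In rank one it consists of compact
operators. In every rank, the Dixmier trace of $T|D|^{-\dim G}$ vanishes for $T$
in this ideal. Indeed, by Weyl's dimension formula, $|D|^{-\dim G}$ is of trace
class on $\bigoplus_{d(\la)\leq M}\Pi_\la\H$ for each $M$, while on the
complement $T$ has small norm for large $M$.
\end{rem}

\begin{prop}\label{pr:optimal}
Suppose that $G$ has a simple factor of rank at least two. Then no equivariant
conjugation $J'$ with $J'D=\pm DJ'$ has both defects $o(d^{-1})$.
\end{prop}

\begin{proof}
Suppose otherwise. By Lemma~\ref{lm:conj}, $J'=u^{-1}J$ for a unitary family $u$
on $X\ox S$, and $uD=\pm Du$. Passing from $J$ to $J'$ replaces $Z_2$ by
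$\wh u(\la+\w_W)^{-1}Z_2\,\wh u(\la)$. Put
$$
\Gamma_\la(\ka)=\wh u(\la)\gamma(\ka)\wh u(\la)^{-1},\qquad
\widetilde N(\la)=\wh u(\la)\wh N(\la)\wh u(\la)^{-1}=\Gamma_\la(\w_V)+O(d^{-1}).
$$
The hypothesis and \eqref{eq:Z} give
$Z_2\widetilde N(\la)-\widetilde N(\la+\w_W)Z_2=o(d^{-1})$. Of the first-order
terms of $Z_2$, all but $-\hbar\Omega^S_{\w_W}$ commute with
$\Gamma_\la(\w_V)$. Since $W$ is arbitrary, for each weight $\om$ we obtain
$$
\widetilde N(\la+\om)-\widetilde N(\la)
=-\hbar[\Omega^S_\om(\la),\widetilde N(\la)]+o(d^{-1}).
$$
Take $V=V_\rho$, whose weights span the dual of the Cartan subalgebra. The
lattice functions $\theta\mapsto\widetilde N(k\theta)$ are bounded and uniformly
Lipschitz on compact subsets of the open chamber. Along a subsequence
$k\to\infty$, the maps $\Gamma_{k\theta}$ therefore converge locally uniformly
to maps $\Gamma^\theta$, linear in $\ka$, with
\begin{equation}\label{eq:parallel}
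\partial_\om\Gamma^\theta(\ka)=-\hbar[\Omega_\om(\theta),\Gamma^\theta(\ka)].
\end{equation}

By \eqref{eq:hat}, $\wh\D=\gamma(\la)+O(1)$. So $uD=\pm Du$ implies
$\Gamma^\theta(\theta)=\pm\gamma(\theta)$. Differentiating this gives
$$
\Gamma^\theta(\om)=\pm\bigl(\gamma(\om)+\hbar[\Omega_\om(\theta),\gamma(\theta)]\bigr).
$$
The commutator $[f_\al e_\al,\gamma(\ka)]$ on $S$ vanishes when $(\ka,\al)=0$,
so it equals $(\ka,\al)T_\al$ for some operator $T_\al$. Hence
$[\Omega_\om(\theta),\gamma(\theta)]=\sum_\al(\om,\al)T_\al=[\Omega,\gamma(\om)]$.
This is zero, as $\Omega$ is scalar on each weight space of $S$. Thus
$\Gamma^\theta=\pm\gamma$, and \eqref{eq:parallel} becomes
$$
\sum_{\al>0}\frac{(\om,\al)(\ka,\al)}{(\theta,\al)}\,T_\al=0 .
$$
The functions $1/(\theta,\al)$ are linearly independent, so all $T_\al$ vanish.

Let $\fs$ be the $\mathfrak{sl}_2$-subalgebra of a root $\al$. Since
$T_\al=0$, its Casimir operator on $S$ commutes with $\gamma(\al)$, and hence,
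by invariance, with $\gamma(\fs)$. The action of $\fs$ on $S$ is a sum
$\tau_1+\tau_2$ of the commuting spin representations of $\fs$ and $\fs^\perp$.
Here $\tau_1$ is quadratic in $\gamma(\fs)$ and generates a unital copy of
$M_2(\mathbb C)$. So $\tau_1(\fs)$ commutes with the cross term
$\sum_k\tau_1(y_k)\tau_2(y_k)$ of the Casimir operator, where $(y_k)$ is an
orthonormal basis of $\fs$. This forces $\tau_2=0$, that is,
$[\fs,\fs^\perp]=0$. Thus $\fs$ is an ideal of $\g$, which is false for a root
of a simple factor of rank at least two.
\end{proof}

\section{Algebraic properties of the spectral triple}
\label{sec:alg}

We now drop equivariance. Let $\B$ be the $C^*$-algebra generated by $\pi(\A)$
and $[D,\pi(\A)]$. If the defects of an antiunitary $J$ are compact, then
$J^{-1}\B J$ commutes with $\pi(\A)$ modulo compact operators. We shall find an
element of $\B$ whose spectral support is too thin to allow this.

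Call a set $\Sigma$ of eigenvalues of $D^2$ \emph{sparse} if the number of
points of $\sqrt\Sigma$ in an interval of length one is uniformly bounded. Let
$\chi_\Sigma$ be the corresponding spectral projection.

For a module $V$, the matrix $U_V=(\pi([v_i^*|v_k]))$, formed with an
orthonormal basis, is a unitary on $V\ox\H$. The multiplication formula of
Section~\ref{sec:spin} shows that, for any family $T$ on $X\ox S$,
\begin{equation}\label{eq:U}
U_V^*(1\ox T)U_V\quad\text{acts on }V\ox\Pi_\la\H\text{ as }
1_{V_\la^*}\ox T_{V\ox V_\la}.
\end{equation}

\begin{prop}\label{pr:thin}
The algebra $\B$ contains a nonzero positive operator of finite rank, supported
on finitely many blocks $\Pi_\la\H$. If $r\geq2$, it also contains a noncompact
positive operator $p$ with $\chi_\Sigma p=p$ for some sparse set $\Sigma$.
\end{prop}

\begin{proof}
Let $V=V_\rho$. By \eqref{eq:U}, the element $U_V^*[1\ox D,U_V]$ of
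$\End V\ox\B$ is given by the family $N$. For $s>0$, put
$$
p_s:=(\Tr\ox\id)\bigl((|N|-s)_+\bigr)\in\B,\qquad
\Lambda_s:=\{\la:\|N\|_\la>s\}.
$$
Then $p_s$ is positive, commutes with each $\Pi_\la$, and is supported on the
blocks with $\la\in\Lambda_s$. Moreover,
$\|p_s\Pi_\la\|\geq(\|N\|_\la-s)/\dim V$.

Every unbounded sequence of dominant weights has a subsequence in which each
coordinate is constant or tends to infinity. Proposition~\ref{pr:faces} applies
to such a subsequence, with $I$ the set of constant coordinates.

First choose $s$ below $m_{\{1,\dots,r\}}$ and above all other $m_I$. Then
$\Lambda_s$ is finite and contains $0$. This gives the first assertion.

For $r\geq2$, choose $s$ with
$$
\max_{|I|\leq r-2}m_I<s<\max_{|I|=r-1}m_I ,
$$
which is possible by strict monotonicity. For some $i$, the norms
$\|N\|_{k\varpi_i}$ converge to a number greater than $s$, so $p_s$ is not
compact. No sequence in $\Lambda_s$ has two coordinates tending to infinity.
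Hence $\Lambda_s$ lies within a bounded distance of the rays
$\mathbb R_+\varpi_i$. By \eqref{eq:Dsq}, $|D|=|\la|+O(1)$ on $\Pi_\la\H$. The
eigenvalues of $D^2$ on the blocks with $\la\in\Lambda_s$ therefore form a
sparse set.
\end{proof}

\begin{prop}\label{pr:sparse}
Let $r\geq2$ and let $\Sigma$ be sparse. If a bounded operator
$P=\chi_\Sigma P$ commutes with $\pi(\A)$ modulo compact operators, then $P$ is
compact.
\end{prop}

\begin{proof}
Consider the grid of weights $\ka=k\rho+l\varpi_1$, with integers
$0\leq k,l\leq M$. Call $\ka$ \emph{good for $\la$} if
$E(\la+\ka,\nu)\notin\Sigma$ for all weights $\nu$ of $S$. We claim that, for a
suitable $M$, all but finitely many $\la$ have a good $\ka$.

By sparseness, the numbers $E(\la+\ka,\nu)$ take at most $C_1M$ values in
$\Sigma$, with $C_1$ independent of $\la$ and $M\geq1$. Fix $\nu$ and one such
value. By \eqref{eq:Dsq}, the corresponding $\ka$ lie on a circle in the plane
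spanned by $\rho$ and $\varpi_1$. Its centre is the projection of
$-(\la+\rho+\nu/2)$, which tends to infinity with $\la$, because
$(\la,\rho)\to\infty$. Only finitely many circles pass through three grid
points. So for large $\la$ our circle contains at most two grid points, and at
most $2C_1M\dim S$ grid points are not good. This is less than $(M+1)^2$ for
large $M$, which proves the claim.

Now put
$$
Z:=\sum_\ka(\Tr\ox\id)\bigl(U_{V_\ka}^*(1\ox(1-\chi_\Sigma))U_{V_\ka}\bigr).
$$
By \eqref{eq:U}, $Z$ commutes with each $\Pi_\la$. If $\ka$ is good for $\la$,
the operator under the trace dominates $e\ox1_S$ on $V_\ka\ox V_\la\ox S$, where
$e$ projects onto $V_{\la+\ka}$. The partial quantum trace of $e$ over $V_\ka$ is
the scalar $\dim_qV_{\la+\ka}/\dim_qV_\la\geq1$. The quantum trace on $V_\ka$ is
dominated by a constant multiple of the ordinary trace. Hence
$Z\geq\epsilon>0$ outside a finite-dimensional subspace.

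On the other hand, $Z$ is a finite sum of operators
$\pi(a)^*(1-\chi_\Sigma)\pi(a)$, and
$$
(1-\chi_\Sigma)\pi(a)P=(1-\chi_\Sigma)[\pi(a),P]
$$
is compact. So $P^*ZP$ is compact, and therefore so is $P$.
\end{proof}

These two propositions give the last part of our main theorem.

\begin{thm}\label{th:main}
Let $G$ be a simply connected semisimple compact Lie group, let $0<q<1$, and
let $(\A(G_q),\H,D)$ be the isospectral spectral triple.
\begin{enumerate}
\item[\rm(i)] There is an equivariant conjugation $J$, with the classical
signs, such that for all $a,b\in\A(G_q)$,
$$
\|[\pi^\circ(b),\pi(a)]\,\Pi_\la\|=O(d(\la)^{-2}),\qquad
\|[\pi^\circ(b),[D,\pi(a)]]\,\Pi_\la\|=O(d(\la)^{-1}).
$$
If $G$ has a simple factor of rank at least two, no equivariant conjugation
with $JD=\pm DJ$ has both defects $o(d(\la)^{-1})$.
\item[\rm(ii)] Among all equivariant conjugations, the best possible order of
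the commutant defect is exactly $q^{d(\la)}$.
\item[\rm(iii)] An antiunitary which commutes with $D^2$ and satisfies the
commutant and first-order conditions modulo compact operators exists if and
only if $G=SU(2)$. For no $G$ does such an antiunitary satisfy both conditions
exactly.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is Theorem~\ref{th:real} with Proposition~\ref{pr:optimal}, and part
(ii) is Theorem~\ref{th:comm}. Existence in (iii) for $SU(2)$ is
\cite[Theorem~7.4]{DLSSV}; it also follows from (i).

Let $r\geq2$, and suppose that $J$ commutes with $D^2$ and has compact defects.
Take $p$ and $\Sigma$ from Proposition~\ref{pr:thin}. Then $P=J^{-1}pJ$ satisfies
$\chi_\Sigma P=P$ and commutes with $\pi(\A)$ modulo compact operators, but it
is not compact. This contradicts Proposition~\ref{pr:sparse}.

Finally, let $r$ be arbitrary and suppose that the defects vanish. Take the
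finite-rank operator $p$ of Proposition~\ref{pr:thin}. The range of $J^{-1}pJ$
lies in finitely many eigenspaces of $D^2$. It is thus a nonzero
finite-dimensional $\A$-submodule of $\A\ox S$. There is no such submodule,
since $\A$ is an infinite-dimensional algebra without zero divisors.
\end{proof}

The conjugation attaining the rate in (ii) is not claimed to commute with $D$
in higher rank. We have not determined whether the exponent $2$ in (i) can be
improved while keeping $JD=\pm DJ$.

\end{document}
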